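\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cZ{\mathcal Z}
\def\cC{\mathcal C}
\def\eps{\varepsilon}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[$\cZ$-structures and cyclic hierarchies]{$\cZ$-Structures on Groups with a Cyclic Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Bestvina's question on the existence of group boundaries affirmatively for all groups that are built from the trivial group by finitely many amalgamations and HNN extensions over cyclic subgroups. Every such group admits a $\cZ$-structure, however distorted the edge groups are. In particular the Baumslag--Gersten group admits a $\cZ$-structure although it has no combing, which answers a question of Engel and Wulff. For the proof we collapse the universal cover onto an arbitrary periodic line and control the speed of the collapse along all other periodic lines.
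\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bestvina \cite{Bes} introduced $\cZ$-structures in 1996 as a common framework for the visual boundary of a CAT(0) group and the Gromov boundary of a hyperbolic group \cite{BM}. The boundary of such a structure computes the cohomology of the group with group ring coefficients, and an equivariant version implies the Novikov conjecture for torsion-free groups \cite{FL}. Existence is known for several further classes. Osajda and Przytycki \cite{OP} treat systolic groups, Dahmani \cite{Dah} groups that are hyperbolic relative to groups with $\cZ$-structures, Tirel \cite{Tir} free and direct products, and Guilbault, Healy and Pietsch \cite{GHP} semidirect products with $\ZZ$. The hard axiom is usually the nullity condition, which asks that translates of a compact set become small near the boundary. Without it one speaks of weak $\cZ$-structures. These exist much more generally \cite{Gui}, for instance on all torsion-free one-relator groups \cite{CLQ}.

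This paper is about fundamental groups of graphs of groups. Here two kinds of results are available for infinite edge groups. Martin's combination theorem \cite{Mar} assumes an acylindrical action and compatible boundaries of the local groups. At the other extreme, Guilbault, Moran and Tirel \cite{GMT} construct $\cZ$-structures on generalized Baumslag--Solitar groups, and Guilbault, Moran and Schreve \cite{GMS} on graphs of closed nonpositively curved $n$-manifold groups. There all edge groups have finite index, and the group acts on the product of a tree with a fixed fiber. Neither approach covers an HNN extension which identifies a distorted cyclic subgroup with an undistorted one, such as the Baumslag--Gersten group \cite{Bau,Ger}
\[
 BG=\langle a,b,t\mid bab^{-1}=a^2,\ tat^{-1}=b\rangle .
\]
This group is a natural test for the following two questions.

\begin{ques}\label{q:bes}\cite{Bes}
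Does every group with a finite classifying space admit a $\cZ$-structure?
\end{ques}

\begin{ques}\label{q:ew}\cite[\S 8]{EW}
Is there a group which admits a $\cZ$-structure but no proper combing?
\end{ques}

Engel and Wulff propose to approach the second question through groups whose Dehn function grows faster than exponentially. Our aim is to answer Question \ref{q:bes} for all groups with a \emph{cyclic hierarchy}. These are the groups obtained from the trivial group by repeatedly forming finite graphs of groups with cyclic edge groups.

Here is the idea of the construction. The universal cover $X$ of a suitable classifying space is a union of arcs and strips $\RR\times[0,1]$. We collapse these one after another and compactify $X$ by the resulting inverse limit. The nullity condition then says that a countable family $\Phi$ of coordinates on the limit varies more and more slowly towards infinity in $X$. This fails if the strips are collapsed straight down, because distortion accumulates from strip to strip. So let $h(u)$ be the length that $\Phi$ traverses along the bottom of a strip between $0$ and $u$. We send the point $(u,t)$ to the point where this length equals
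\[
 (1-t)\,h(u)+t\,k(u),
\]
where $k\le h$ is a Lipschitz lower envelope of $h$ with respect to a very slowly growing coordinate. In this way the variation of $\Phi$ is spread out a little on every strip. The result is the following.

\begin{thmn}
Every group $G$ with a cyclic hierarchy admits a $\cZ$-structure. More precisely, $G$ has a finite classifying complex of dimension at most two whose universal cover can be compactified to a $\cZ$-structure.
\end{thmn}

The theorem contains the existence of $\cZ$-structures on generalized Baumslag--Solitar groups. It also applies to $BG$ and to all tubular groups, for which, to our knowledge, existence was not known. The case of $BG$ answers Question \ref{q:ew}, see Corollary \ref{cor:BG}. We do not prove that the action of $G$ extends to the boundary, and we do not treat non-cyclic edge groups.

The proof rests on a relative statement, Theorem \ref{thm:collapse}, which is suited to induction. It provides a collapse of $X$ onto any prescribed periodic line which is Lipschitz along the other periodic lines, with a constant arbitrarily close to $1$ and up to a small additive error. The constant matters, since these collapses are composed infinitely often along the Bass--Serre tree. The idea of fighting distortion with a slowly growing reparametrization is due to \cite{GMT,GMS}, where a single compression of the fiber suffices. Inverse limits of retractions are a classical source of $\cZ$-compactifications, see \cite{CS}.

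\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} introduces gauges and collapses and treats a single strip and a single disc. In Section \ref{sec:slow} we prove Theorem \ref{thm:collapse} and discuss examples. The compactification and the proof of Theorem \ref{thm:main} follow in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Spaces glued from length spaces carry the quotient length metric, so Lipschitz bounds can be checked on each part separately. A map on a proper metric space is \emph{flat at infinity} if for every $c>0$ it is locally $c$-Lipschitz outside some compact set. An \emph{error function} is a non-increasing function $[0,\infty)\to(0,\infty)$ which tends to $0$. A compact interval $J\subset\RR$ is \emph{one-sided} if $0$ is not an interior point of $J$, and $d(J)$ denotes its distance from $0$.

\subsection{$\cZ$-structures and cyclic hierarchies}

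A closed subset $Z$ of a space $\overline X$ is a \emph{$\cZ$-set} if there is a homotopy $H_t$ with $H_0=\mathrm{id}$ and $H_t(\overline X)\cap Z=\emptyset$ for all $t>0$.

\begin{defi}
A \emph{$\cZ$-structure} on a group $G$ is a pair $(\overline X,Z)$ such that
\begin{enumerate}
\item $\overline X$ is a compact absolute retract and $Z$ is a $\cZ$-set in it,
\item $G$ acts properly and cocompactly by isometries on the proper metric space $X=\overline X\setminus Z$,
\item (nullity) for every compact $C\subset X$ and every open cover of $\overline X$, all but finitely many translates $gC$ lie in a member of the cover.
\end{enumerate}
\end{defi}

Bestvina's original definition also asks that the action be free and that $\overline X$ be finite-dimensional. Our structures have both properties.

\begin{defi}
Let $\cC_0$ consist of the trivial group. Let $\cC_{n+1}$ consist of the fundamental groups of finite connected graphs of groups whose vertex groups lie in $\cC_n$ and whose edge groups are trivial or infinite cyclic. A group has a \emph{cyclic hierarchy} if it lies in some $\cC_n$.
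\end{defi}

These groups are torsion-free. We use the description of graphs of groups by graphs of spaces from \cite{SW} without further comment.

\subsection{Gauges}

A \emph{gauge} is a piecewise linear homeomorphism $\Lambda$ of $[0,\infty)$ with $\Lambda'(r)\le 1/(1+r)$ almost everywhere. For example, one can take slope $1/(n+2)$ on $[n,n+1]$. A gauge $\Lambda$ is \emph{slower} than $\Lambda_0$ if $\Lambda'\le\Lambda_0'$.

\begin{lem}\label{lem:gauge}
For every gauge $\Lambda_0$ and every non-decreasing $\chi:[0,\infty)\to[0,\infty)$ there are a slower gauge $\Lambda_1$ and an error function $e$ such that
\[
 \Lambda(\chi(r))-\Lambda(r)\le e(r)
\]
for all $r$ and all gauges $\Lambda$ slower than $\Lambda_1$.
\end{lem}

\begin{proof}
Choose $0=r_0<r_1<\dots$ with $r_{m+1}\ge\chi(r_m)$ and $\Lambda_0(r_{m+1})\ge\Lambda_0(r_m)+1$. On $[r_m,r_{m+1}]$ let $\Lambda_1$ be an affine function of $\Lambda_0$ which increases by $1/(m+1)$. If $r$ lies in this interval, then $\chi(r)\le r_{m+2}$, so the difference is at most $2/(m+1)$.
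\end{proof}

Given a gauge $\Lambda$ and $N\ge1$, we measure intervals by
\[
 |J|_N=\int_{J\setminus[-N,N]}\Lambda'(|u|)\,du .
\]
We also need a coordinate which is injective on $[-N,N]$. Let $p_N$ be the odd homeomorphism of $\RR$ whose derivative is $N^{-2}$ for $|u|<N$ and $\Lambda'(|u|)$ for $|u|>N$. For one-sided $J=[u,u']$ we have
\begin{equation}\label{eq:p}
 p_N'(u)\le\frac{2}{N+|u|},\qquad
 |J|_N\le p_N(u')-p_N(u)\le |J|_N+\frac2{N+d(J)} .
\end{equation}

\subsection{Collapses}

All spaces in this subsection are locally compact, separable and metrizable.

\begin{defi}
An \emph{elementary collapse} of $A'$ onto a closed subset $A$ is a retraction $q:A'\to A$ such that $A'\setminus A$ has compact closure and there is a homotopy $h_t$ relative to $A$ from the identity to $q$ with $q\circ h_t=q$.

A \emph{collapse} of $Y$ onto $A$ consists of closed sets $A=A_0\subset A_1\subset\dots$ and elementary collapses $q_m:A_{m+1}\to A_m$, called its \emph{steps}, such that every compact subset of $Y$ lies in some $A_m$. We write $r_m:Y\to A_m$ for the composite retraction.

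A \emph{test function} is a continuous $f:Y\to\RR$ with $f|_A=0$ and $f=f\circ r_m$ for some $m$. A countable family of test functions is \emph{full} if every test function is a uniform limit of linear combinations of its members.
\end{defi}

A family stays full when its members are multiplied by positive constants.

\begin{lem}\label{lem:glue}
Let $Y=B_0\cup Y_1\cup Y_2\cup\dots$ be a locally finite union, where $B_n$ arises from $B_{n-1}$ by attaching $Y_n$ along a proper map defined on a closed set $A^n\subset Y_n$. Suppose that each $Y_n$ has a collapse onto $A^n$ and a full family. Let $\rho_n:Y\to B_n$ be the composite of the retractions $Y_i\to A^i$ with $i>n$.

Then $Y$ has a collapse onto $B_0$ with $r_0=\rho_0$. A full family for it is obtained by extending each function of the family of $Y_n$ by zero to $B_n$ and composing with $\rho_n$, for all $n$.
\end{lem}

\begin{proof}
Each step of $Y_n$ adds a relatively compact set. It can be performed in $Y$ once the previous steps of $Y_n$ and finitely many steps of earlier pieces are present. By induction on $n$, each step has only finitely many direct or indirect predecessors. So all steps can be listed in one sequence in which each comes after its predecessors. Extended by the identity, they form a collapse of $Y$ with $r_0=\rho_0$.

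A continuous function vanishing on $B_0$ is a test function exactly if it is invariant under all but finitely many steps. This holds for the extended functions. Conversely, let $f$ be a test function on $Y$. Then $f=f\circ\rho_n$ for some $n$, and $f\circ\rho_0=0$. Hence
\[
 f=\sum_{i=1}^n(f\circ\rho_i-f\circ\rho_{i-1}).
\]
The $i$-th summand is the extension of the test function $f-f\circ\rho_{i-1}$ of $Y_i$. So the family is full.
\end{proof}

\subsection{Strips and discs}

\begin{lem}\label{lem:strip}
Let $p$ and $h$ be Lipschitz homeomorphisms of $[0,\infty)$, and let $L>0$ and $0<\lambda<\lambda'$. Suppose that
\[
 h(u')-h(u)\le\lambda\big(p(u')-p(u)\big)+b(u)\qquad\text{for all }u\le u',
\]
where $0\le b\le B$ and $b(u)\to0$ as $u\to\infty$. Put
\[
 A=(\{0\}\times[0,1])\cup([0,\infty)\times\{0\})
\]
and identify $A$ with $[-L,\infty)$ by $z(0,t)=-tL$ and $z(u,0)=h(u)$. Then there is a collapse of $[0,\infty)\times[0,1]$ onto $A$ with
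\[
 z\circ r_0(u,t)=(1-t)h(u)+t\,k(u),
\]
where $k$ is increasing and $\lambda'$-Lipschitz as a function of $p(u)$, and
\[
 0\le h-k\le L+B,\qquad h(u)-k(u)\to0\quad(u\to\infty).
\]
Each $r_m$ agrees with $r_0$ outside a compact set.
\end{lem}

\begin{proof}
Regard $h$ and $b$ as functions of $s=p(u)$ and put
\[
 k(s)=\min\Big\{\lambda's-L,\ \min_{0\le\sigma\le s}\big(h(\sigma)+\lambda'(s-\sigma)\big)\Big\}.
\]
Both entries are strictly increasing and $\lambda'$-Lipschitz. Moreover $k(0)=-L$ and $k\le h$. The hypothesis gives
\begin{align*}
 h(s)-(\lambda's-L)&\le L+B-(\lambda'-\lambda)s,\\
 h(s)-h(\sigma)-\lambda'(s-\sigma)&\le b(\sigma)-(\lambda'-\lambda)(s-\sigma).
\end{align*}
Therefore $h-k\le L+B$ and $h-k\to0$.

Define $z=(1-t)h+tk$ on the whole half strip. This extends the given function on $A$, and $(u,t)\mapsto(z,t)$ is a homeomorphism onto $\{(z,t): 0\le t\le1,\ z\ge-tL\}$. In these coordinates let
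\[
 A_m=A\cup\{t\le m-\max(z,0)\}\qquad(m\ge1),
\]
and collapse $A_{m+1}$ onto $A_m$ by decreasing $t$ while $z$ stays fixed.
\end{proof}

\begin{lem}\label{lem:disc}
Let $D=\{(x,y): 0\le y\le\min(x,1-x)\}$, with base $[0,1]$. Let $f:[0,1]\to[0,V]$ be an increasing $\kappa$-Lipschitz homeomorphism and $0<\eta<V$. There is an elementary collapse $r$ of $D$ onto its base such that $f\circ r$ is $6\kappa$-Lipschitz and affine on each of the two upper sides. It varies by $V-\eta$ on the left side and by $\eta$ on the right side.
\end{lem}

\begin{proof}
Let $g$ be the piecewise affine function with values $0$, $V-\eta$, $V$ at $0,\frac12,1$. It is $2\kappa$-Lipschitz, and $|f-g|\le3\kappa\min(x,1-x)$. Write $y=\vartheta\min(x,1-x)$ and put $s=(1-\vartheta)f+\vartheta g$. Then $|\partial_xs|\le5\kappa$ and $|\partial_ys|\le3\kappa$. For each $\vartheta$ the function $s$ is strictly increasing in $x$. So we can collapse $D$ by decreasing $\vartheta$ while $s$ stays fixed, and then $f\circ r=s$.
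\end{proof}

\begin{rem}\label{rem:small}
For these two collapses, and for the collapse of an arc onto an endpoint, the test functions are exactly the compactly supported continuous functions vanishing on $A_0$. So there is a full family of compactly supported Lipschitz functions. Given $\eta>0$, we can scale its members so that the resulting map to $\ell^1$ is $\eta$-Lipschitz and flat at infinity. We can ask the same Lipschitz bound for finitely many other locally bi-Lipschitz equivalent metrics or coordinates. Such a family will be called \emph{$\eta$-small}.
\end{rem}

\section{Slow collapses}\label{sec:slow}

\subsection{Lines}

Let $K$ be a finite aspherical complex with a length metric and with universal cover $X$. Let $c_1,\dots,c_n:\RR/\ZZ\to K$ be Lipschitz edge loops, each of which is constant or has infinite order in $\pi_1K$.

A \emph{line} is a lift $\gamma:I\to X$ of one of the $c_i$. Here $I=\RR$ if $c_i$ is not constant, and $I=\{0\}$ if it is. A line remembers its index $i$. Two lines are \emph{equivalent} if they have the same index and differ by an integer shift of the parameter. A \emph{centering} is a choice of one line from each equivalence class, and the chosen lines are called \emph{centered}.

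For a line $\beta:I\to X$ let $X^\beta$ be the space obtained by attaching the \emph{collar} $I\times[0,1]$ to $X$ along $(u,1)\mapsto\beta(u)$. We identify $I$ with the \emph{free end} $I\times\{0\}$. Lines need not be embedded, which is why we collapse onto the free end and not onto $\beta$ itself.

\subsection{The collapsing theorem}

\begin{thm}\label{thm:collapse}
Let $G$ have a cyclic hierarchy and let $g_1,\dots,g_n\in G$. There are a finite classifying complex $K$ for $G$ with $\dim K\le2$, and loops $c_i$ representing the conjugacy classes of the $g_i$, with the following property.

For every gauge $\Lambda_0$ there are a slower gauge $\Lambda_1$, an error function $\eps$, a non-decreasing function $\varphi$ and a number $N_*\ge1$ as follows. For every gauge $\Lambda$ slower than $\Lambda_1$, every $N\ge N_*$ and every line $\beta$ there are a collapse of $X^\beta$ onto its free end, a full family $(f_i)$ and a centering such that
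\[
 \Phi=(p_N\circ r_0,f_1,f_2,\dots)
\]
maps $X^\beta$ to $\ell^1$ and satisfies:
\begin{itemize}
\item[(i)] $\Phi$ is $\eps(N)$-Lipschitz and flat at infinity.
\item[(ii)] For every centered line $\gamma$ and every one-sided interval $J$,
\[
 \len(\Phi\circ\gamma|_J)\le(1+\eps(N))\,|J|_N+\eps(N+d(J)).
\]
\item[(iii)] If $\gamma$ is centered and $d_X(\beta(0),\gamma(u))\le r$, then $|u|\le\varphi(r)$.
\end{itemize}
\end{thm}

\begin{proof}
We use induction on the level of the hierarchy. If $G$ is trivial, let $K$ be a point. Then $X^\beta$ is an arc, and a $1/N$-small family will do. Now let $G$ be the fundamental group of a graph of groups with cyclic edge groups, and assume the theorem for the vertex groups. Let $T$ be the Bass--Serre tree.

\medskip\noindent\emph{Step 1: The complex.}
Apply the theorem to each vertex group, with the following list of elements:
\begin{itemize}
\item the trivial element, whose constant loop we call the marked point,
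\item a generator of the edge group for each incident end of an edge,
\item conjugates of some of the elliptic $g_i$, such that each elliptic $g_i$ occurs in exactly one list.
\end{itemize}
Build $K$ by attaching a cylinder $\RR/\ZZ\times[0,2]$ for each infinite edge group, and an arc $\{0\}\times[0,2]$ for each trivial one, along the corresponding loops. The elliptic $g_i$ already have loops. Represent each hyperbolic $g_i$ by a cyclically reduced loop. It starts at a marked point, and it alternately follows an edge path in a vertex complex and crosses an edge space along $\{0\}\times[0,2]$ at constant speed. Its lifts run along axes in $T$ without backtracking. We call lines elliptic or hyperbolic accordingly.

\medskip\noindent\emph{Step 2: The constants.}
Start with $\Lambda_0$ and apply the induction hypothesis to the vertex complexes in turn, each time to the gauge produced last. We get a gauge $\Lambda_*$ and data $\eps,\varphi,N_*$ which work for all vertex complexes. In the rest of the proof $\eps$ and $\varphi$ denote these data.

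Let $C_0$ bound the lengths of the paths which hyperbolic loops follow in vertex complexes. A shift of $J$ by a bounded amount changes $|J|_N$ by at most a constant times $1/(N+d(J))$. So after enlarging $\eps$ we may assume that (ii) holds in the vertex spaces for all shifts of centered lines by at most $\varphi(C_0)$. We may also assume that $\eps(r)\ge1/r$ for $r\ge1$, and that $\eps(N_*)\le1$.

Choose an increasing function $\theta$ with $\theta(r)\ge r+1$ and $\eps(\theta(r))\le\eps(r)/2$. Put $\psi(r)=\theta^{\lceil r\rceil}(r)$, where the exponent denotes iteration. Let $\Lambda_1$ be given by Lemma \ref{lem:gauge} for $\Lambda_*$ and $\chi(r)=\psi(r^2)$.

From now on $C$ stands for constants and $e$ for error functions. They may change from line to line, but they never depend on $\Lambda$, $N$ or $\beta$. Fix $\Lambda$ slower than $\Lambda_1$, a number $N\ge N_*$ and a line $\beta$. By the choice of $\Lambda_1$, for each $C\ge1$ there is an $e$ with
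\begin{equation}\label{eq:slow}
 \Lambda(\psi(Cr))-\Lambda(r/C)\le e(r).
\end{equation}
Put $N_j=\theta^j(N)$ and $\eps_j=2^{-j}\eps(N)$. Then
\begin{equation}\label{eq:Nj}
 N+j\le N_j\le\psi(N+j),\qquad \eps(N_j)\le\eps_j\le e(N+j).
\end{equation}
Let $\lambda_0=1$ if $\beta$ is elliptic and $\lambda_0=\eps_0$ if $\beta$ is hyperbolic. Put
\[
 \lambda_{j+1}=\lambda_j(1+\eps_j)+3\eps_j .
\]
Since $\sum\eps_j=2\eps_0\le2$, we have
\begin{equation}\label{eq:lambda}
 \lambda_\infty:=\sup_j\lambda_j\le\lambda_0+C\eps_0 .
\end{equation}

\medskip\noindent\emph{Step 3: The collapse.}
Let $X_w$ be the vertex space of $X$ over $w\in T$. Root $T$ at the vertex $w_0$ with $\beta(0)\in X_{w_0}$, and call the distance from $w_0$ the depth. Let $\beta_{w_0}$ be $\beta$ if $\beta$ is elliptic, and the marked point $\beta(0)$ otherwise.

If $w$ is a child of $v$, write the edge space between them as $I\times[0,2]$. It is attached along a line $\gamma_w$ of $X_v$ at $t=0$ and along a line $\beta_w$ of $X_w$ at $t=2$. An integer shift of its parameter is still to be chosen. We call $S_w=I\times[0,1]$ the \emph{strip} and $\{0\}\times[0,1]$ its \emph{crossbar}. The other half of the edge space, together with $X_w$, is a copy $Y_w$ of $X_w^{\beta_w}$ with free end $I_w=I\times\{1\}$. We also put $Y_{w_0}=X_{w_0}^{\beta_{w_0}}\subset X^\beta$. If $\beta$ crosses $S_w$, we call $w$ an \emph{axis vertex}. There are at most two axis vertices of each depth.

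We build $X^\beta$ from its free end as in Lemma \ref{lem:glue}. First we attach $Y_{w_0}$. Then we go through the other vertices, each after its parent, and attach three pieces for $w$: one containing the crossbar, then $S_w$, then $Y_w$. On each new piece, the coordinates of $\Phi$ that already exist are defined by composing with its retraction, and its own full family supplies new coordinates.

For each $w$ of depth $j$ we will choose a number $N_w$ such that
\begin{equation}\label{eq:inv}
 N_w\ge N_j\quad\text{and}\quad\Phi|_{I_w}\text{ is $\lambda_j$-Lipschitz as a function of }p_{N_w}.
\end{equation}
For the root this holds with $N_{w_0}=N$.

\smallskip
(a) \emph{The piece $Y_w$.} Given \eqref{eq:inv}, apply the induction hypothesis to $X_w$, $\beta_w$, $\Lambda$ and $N_w$. It gives a collapse, a centering and a map $\Phi_w$. We use this collapse, and its full family multiplied by $\lambda_j$. Then
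\begin{equation}\label{eq:Yw}
 \|\Phi(x)-\Phi(y)\|\le\lambda_j\|\Phi_w(x)-\Phi_w(y)\|\qquad(x,y\in Y_w).
\end{equation}
In particular $\Phi$ is $C\eps(N_w)$-Lipschitz on $Y_w$.

\smallskip
Now let $w$ be a child of a vertex $v$ of depth $j$ for which $Y_v$ has been attached. Fix $0<\eta_w\le\eps_j$, in such a way that $\eta_w\to0$ as $w$ runs through $T$. If $w$ is not an axis vertex, parametrize the edge space so that $\gamma_w$ is centered. If it is, parametrize it so that $\beta$ runs along the crossbar. In that case $v$ is the root or an axis vertex, and $\beta$ joins $\beta_v(0)$ to $\gamma_w(0)$ by a path of length at most $C_0$ in $X_v$. By (iii), $\gamma_w$ is then a shift of a centered line by at most $\varphi(C_0)$. So in both cases (ii) and \eqref{eq:Yw} give
\begin{equation}\label{eq:gw}
 \len(\Phi\circ\gamma_w|_J)\le\lambda_j(1+\eps_j)|J|_{N_v}+C\eps(N_v+d(J)).
\end{equation}

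\smallskip
(b) \emph{The crossbar.} We arrange that $\Phi$ is $L_w$-Lipschitz on the crossbar, for a number $L_w>0$. If $w$ is not an axis vertex, attach the crossbar as an arc. Collapse it to its endpoint, use an $\eta_w$-small family, and put $L_w=\eta_w$.

Let $w$ be an axis vertex, say on the positive half of $\beta$. Let $\beta$ run in $Y_v$ during $[a,b]$ and along the crossbar during $[b,a']$, where $a=0$ if $v=w_0$. Since $\beta$ is periodic, $j/C-C\le a<a'\le j+C$. We attach the rectangle $[a,a']\times[0,1]$ of the collar of $\beta$. The part of its boundary which is already present is the arc $\alpha$ made of
\[
 [a,b]\times\{1\},\qquad\{a\}\times[0,1],\qquad[a,a']\times\{0\}.
\]
The rest of its boundary consists of the crossbar and $\{a'\}\times[0,1]$. Identify the rectangle piecewise linearly with the triangle $D$ of Lemma \ref{lem:disc}, so that $\alpha$ is the base and these two segments go affinely to the left and right side. Only finitely many shapes occur, so this is uniformly bi-Lipschitz.

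Apply Lemma \ref{lem:disc} with $\eta=\eta_w$ and
\[
 f(x)=\len(\Phi\circ\alpha|_{[0,x]})+\eta_wx,
\]
and use an $\eta_w$-small family. The map $\Phi\circ\alpha$ is $1$-Lipschitz as a function of $f$. Hence $\Phi$ is $2\eta_w$-Lipschitz on $\{a'\}\times[0,1]$. By the same fact for $v$, or by \eqref{eq:Yw} if $v=w_0$, the map $\Phi$ is $C\eps_j$-Lipschitz on $\{a\}\times[0,1]$. It is also $C\eps_j$-Lipschitz on $[a,b]\times\{1\}$, and on $[a,a']\times\{0\}$ it equals $p_N$. With \eqref{eq:p} we conclude that $\Phi$ is $C(\eps_j+1/(N+j))$-Lipschitz on the rectangle, and that we can take
\begin{equation}\label{eq:L}
 L_w\le p_N(a')-p_N(a)+C\eps_j .
\end{equation}

\smallskip
(c) \emph{The strip.} Let $\sigma_w$ be the Lipschitz constant of $\Phi\circ\gamma_w$. We have $\sigma_w\le C\eps(N_v)$. Every compact set meets only finitely many edge spaces and $\Phi$ is flat at infinity on $Y_v$. So $\sigma_w\to0$ as $w$ runs through the children of $v$. Here and below, statements about such limits are void if there are only finitely many children.

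We can therefore choose numbers $N_w^-\ge N_v$ which tend to infinity along the children of $v$, so slowly that
\[
 m_w:=\len\big(\Phi\circ\gamma_w|_{[-N_w^-,N_w^-]}\big)
\]
tends to $0$ and satisfies $m_w\le C\eps(N_v)$. Note that the last bound holds for $N_w^-=N_v$ by \eqref{eq:gw}. Put
\[
 N_w=\max(N_w^-,N_{j+1}),\qquad\delta_w=\Lambda(N_w)-\Lambda(N_w^-).
\]
Since $N_w^-\ge N_j$,
\begin{equation}\label{eq:delta}
 \delta_w\le\Lambda(N_{j+1})-\Lambda(N_j).
\end{equation}

If $I=\{0\}$, the strip is the crossbar and \eqref{eq:inv} is trivial for $w$. Otherwise we collapse each half of the strip onto its bottom ray and the crossbar. Consider the half $u\ge0$; the other one is symmetric. Put $p=p_{N_w}$ and
\[
 h(u)=\len(\Phi\circ\gamma_w|_{[0,u]})+\eta_w\,p(u).
\]
Cut a given interval at $N_w^-$ and apply \eqref{eq:gw} to the outer part. This shows that the hypothesis of Lemma \ref{lem:strip} holds with
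\[
 \lambda=\lambda_j(1+\eps_j)+\eps_j,\qquad B=\lambda_\infty\delta_w+m_w+C\eps(N_w^-),
\]
and with $b(u)=C\eps(N_v+u)$ for $u>N_w$. Apply the lemma with $L=L_w$ and $\lambda'=\lambda+\eps_j$. Use a family on $S_w$ which is $\eta_w$-small, also with respect to the coordinate $p$ on $I_w$.

On the bottom ray and the crossbar, $\Phi$ is $1$-Lipschitz as a function of $z$. So on $I_w$ it is Lipschitz in $p$ with constant $\lambda'+\eta_w\le\lambda_{j+1}$. This is \eqref{eq:inv} for $w$. Moreover, on $S_w$ the Lipschitz constants of $\Phi$ in the directions $u$ and $t$ are at most
\begin{equation}\label{eq:Sw}
 \sigma_w+C/N_w+\eta_w\qquad\text{and}\qquad
 L_w+\lambda_\infty\delta_w+m_w+C\eps(N_w^-)+\eta_w,
\end{equation}
respectively. Finally $h'$, $k'$ and $h-k$ tend to $0$ as $u\to\infty$. So $\Phi$ is flat at infinity on $S_w$.

\smallskip
This completes the recursion. The pieces form a locally finite cover of $X^\beta$, so Lemma \ref{lem:glue} gives a collapse and a full family. We center the elliptic lines in $X_w$ by the centering from (a). We center a hyperbolic line so that, at some time in $[-1,1]$, it lies in the vertex space of least depth that it meets.

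\medskip\noindent\emph{Step 4: Proof of (i).}
By \eqref{eq:slow} and \eqref{eq:delta} we have $\delta_w\le e(N+j)$, where $j+1$ is the depth of $w$. The estimates of Step 3 then show that $\Phi$ is $e(N+j)$-Lipschitz on the three pieces belonging to $w$. So $\Phi$ is $e(N)$-Lipschitz on $X^\beta$.

On every single piece $\Phi$ is flat at infinity. It remains to see that the Lipschitz constants of the pieces tend to $0$ as $w$ runs through $T$. By the bound $e(N+j)$ we may fix the depth. By induction on the depth, $N_w^-$ and $N_w$ tend to infinity along the vertices of that depth. So the constant of $Y_w$ tends to $0$, and almost all $w$ satisfy $\delta_w=0$ and $L_w=\eta_w$. The numbers $\sigma_w$ and $m_w$ are at most $C\eps(N_v)$ and tend to $0$ for each fixed parent $v$. Hence they tend to $0$ as well, and so do both expressions in \eqref{eq:Sw}.

\medskip\noindent\emph{Step 5: Proof of (ii).}
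Let $\gamma$ be a centered elliptic line, say in $X_w$. Since $N_w\ge N$, the induction hypothesis, \eqref{eq:lambda} and \eqref{eq:Yw} give
\begin{equation}\label{eq:goal}
 \len(\Phi\circ\gamma|_J)\le(1+C\eps_0)|J|_N+e(N+d(J)).
\end{equation}

We prove the same for a centered hyperbolic line $\gamma$. Let $j_0$ be the least depth that it reaches. By symmetry let $J=[u,u']\subset[0,\infty)$. The part of $J$ in $[0,1]$ contributes at most $e(N)$ by (i), and it is present only if $u\le1$. So we may assume $u\ge1$. Then $\gamma|_J$ moves away from the root. It meets at most one piece $Y_w$ and one strip of each depth, and these depths lie between
\[
 j_1=j_0+\max(0,\lfloor u\rfloor-C)\qquad\text{and}\qquad j_2=j_0+C\lceil u'\rceil .
\]
In each $Y_w$ it runs for a bounded length, and in each strip it follows a vertical segment. By \eqref{eq:Yw} and \eqref{eq:Sw},
\begin{equation}\label{eq:sum}
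 \len(\Phi\circ\gamma|_J)\le\lambda_\infty\sum\delta_w+\sum L_w+C\sum_{j\ge j_1}\eps_j,
\end{equation}
where the first two sums run over the strips met by $\gamma|_J$. The last sum is at most $e(N+u)$ by \eqref{eq:Nj}.

Put $R=\max(N+j_0,u)$ and $R'=\max(N+j_0,u')$. Then $\Lambda(R')-\Lambda(R)\le|J|_N$ and $R\ge(N+u)/2$. So \eqref{eq:slow} gives
\begin{equation}\label{eq:key}
 \Lambda(\psi(CR'))-\Lambda(R/C)\le|J|_N+e(N+u).
\end{equation}
We have $N+j_1\ge R/C$ and $N+j_2+1\le CR'$. The bounds \eqref{eq:delta} telescope, so by \eqref{eq:Nj} and \eqref{eq:key}
\[
 \sum\delta_w\le\Lambda(N_{j_2+1})-\Lambda(N_{j_1})\le|J|_N+e(N+u).
\]

Suppose that $\beta$ is elliptic. Then all $L_w$ equal $\eta_w$ and are absorbed by the last sum in \eqref{eq:sum}. Since $\lambda_\infty\le1+C\eps_0$, we obtain \eqref{eq:goal}.

Suppose that $\beta$ is hyperbolic. Then $\lambda_\infty\le C\eps_0$. The axis vertices met by $\gamma|_J$ lie on one half of $\beta$. Their intervals $[a,a']$ have disjoint interiors and lie, up to sign, in $[A,A']$, where $A=\max(0,j_1/C-C)$ and $A'=j_2+C$. After enlarging $C$ we have $\max(N,A)\ge R/C$ and $\max(N,A')\le CR'$. So \eqref{eq:L}, \eqref{eq:p} and \eqref{eq:key} give
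\[
 \sum L_w\le p_N(A')-p_N(A)+e(N+u)\le|J|_N+e(N+u).
\]
Again \eqref{eq:sum} yields \eqref{eq:goal}.

\medskip\noindent\emph{Step 6: Proof of (iii).}
Let $\gamma$ be centered with $d_X(\beta(0),\gamma(u))\le r$. If $\gamma$ is hyperbolic, then $|u|\le r+C$, because its depth at time $u$ is at least $|u|-C$.

Let $\gamma$ be elliptic, in $X_w$, and let $w_0,\dots,w_d=w$ be the path to $w$ in $T$. Then $d\le r$, and all the lines $\gamma_{w_i}$ meet the $r$-ball about $\beta(0)$. By cocompactness, the distance of two points in a vertex space is bounded in terms of their distance in $X$.

Suppose that $d_X(\beta(0),\beta_{w_{i-1}}(0))$ is bounded in terms of $r$ and $i$. Then (iii) for $X_{w_{i-1}}$ bounds the parameters at which $\gamma_{w_i}$ meets the ball. This bounds the distance from $\beta(0)$ to $\gamma_{w_i}(0)$, and hence to $\beta_{w_i}(0)$. After $d$ steps, (iii) for $X_w$ bounds $|u|$ in terms of $r$.

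None of these bounds depends on $\Lambda$, $N$ or $\beta$. So they define the function $\varphi$ for $G$, and Steps 4 and 5 define its error function.
\end{proof}

\subsection{Examples}

We first illustrate the collapse in the simplest distorted case, and then list some groups to which the theorem applies.

\begin{ex}
Let $G=\langle a,b\mid bab^{-1}=a^2\rangle$ and let $\beta$ be the $a$-line through the identity. Consider the half plane with vertices $b^ja^u$, $j\ge0$. The straight projection to $\beta$ sends $b^ja^u$ to $a^{2^ju}$. So the neighbors $b^j$ and $b^ja$ go to $0$ and $2^j$. If a function on $\beta$ has a limit at $+\infty$ which differs from its value at $0$, its composition with this projection is not flat at infinity.

Lemma \ref{lem:strip} replaces the projection by a map which behaves roughly like
\[
 (u,j)\longmapsto\operatorname{sign}(u)\max\big(0,\Lambda(|u|)-\Lambda(N_j)\big)
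\]
in the coordinate $p_N$. Along a $b$-line the total movement is then a sum of terms $\Lambda(N_{j+1})-\Lambda(N_j)$, up to summable errors. Estimate \eqref{eq:key} says that this is no faster than the coordinate $p_N$ on the $b$-line itself. This is what allows us to glue a $b$-line to an $a$-line in the next step.
\end{ex}

\begin{ex}\label{ex:BG}
Free groups of finite rank lie in $\cC_1$, and generalized Baumslag--Solitar groups lie in $\cC_2$. The group $BG$ is an HNN extension of $\langle a,b\mid bab^{-1}=a^2\rangle$ over $\ZZ$, so it lies in $\cC_3$. The same holds for the groups
\[
 \langle a_0,\dots,a_n\mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2,\ 0\le i<n\rangle ,
\]
which are chains of Baumslag--Solitar groups amalgamated over $\ZZ$.
\end{ex}

\begin{ex}
A tubular group is the fundamental group of a finite graph of groups with vertex groups $\ZZ^2$ and edge groups $\ZZ$. All tubular groups lie in $\cC_3$. They include the groups of Brady and Bridson \cite{BB}, whose isoperimetric exponents are dense in $[2,\infty)$.
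\end{ex}

\begin{rem}
The collapse depends on the root and on the lengths $h$ met on the way, so it is not equivariant. The proof also uses that an edge space has only two rays, on each of which a single function $h$ records the whole variation of $\Phi$. It does not cover non-abelian free edge groups, which would be needed for general one-relator groups.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to turn a collapse onto a point into a compactification.

\subsection{The inverse limit}

\begin{lem}\label{lem:limit}
Let a locally compact, separable, metrizable space $Y$ collapse onto a point, and let $\overline Y=\varprojlim(A_m,q_m)$. Then $\overline Y$ is compact and metrizable, with $\dim\overline Y\le\dim Y$. It contains $Y$ as an open subset whose complement is a $\cZ$-set. Every continuous function on $\overline Y$ is a uniform limit of sums of a constant and the extension of a test function.
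\end{lem}

\begin{proof}
The sets $A_m$ are compact, which gives the first statement. We write $r_m$ also for the projection $\overline Y\to A_m$. The map $y\mapsto(r_m(y))_m$ from $Y$ to $\overline Y$ is continuous and injective.

Let $U$ be the interior of $A_m$ in $Y$, and let $y\in U$. For $i\ge m$ the fiber $q_i^{-1}(y)$ is path connected and meets $A_i$ only in $y$. Since $A_i$ is a neighborhood of $y$, this fiber is a single point. So $r_m^{-1}(U)=U$ in $\overline Y$. The sets $U$ cover $Y$, and hence $Y$ is embedded as an open subset.

On the time interval $[2^{-m-1},2^{-m}]$, let $H_t$ be the homotopy from $r_{m+1}$ to $r_m$ given by the step $q_m$. Put $H_0=\mathrm{id}$. We have $r_m\circ H_t=r_m$ for $t\le2^{-m}$, so $H$ is continuous at $t=0$. Also $H_t(\overline Y)\subset Y$ for $t>0$. So the complement of $Y$ is a $\cZ$-set.

Finally, the functions $g\circ r_m$ with $g\in C(A_m)$ are dense in $C(\overline Y)$ by the Stone--Weierstrass theorem. Each of them is a constant plus a test function.
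\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Every group $G$ with a cyclic hierarchy admits a $\cZ$-structure. More precisely, $G$ has a finite classifying complex of dimension at most two whose universal cover can be compactified to a $\cZ$-structure.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:collapse} to the single element $g_1=1$, with any admissible $\Lambda$ and $N$ and any line $\beta$. Then $Y=X^\beta$ is $X$ with an arc attached at one point. It collapses onto a point and has a full family of functions which are flat at infinity.

Let $\overline Y=Y\cup Z$ be as in Lemma \ref{lem:limit} and put $\overline X=X\cup Z$. Shrinking the arc to its endpoint in $X$ retracts $\overline Y$ onto $\overline X$ and maps $Y$ to $X$. So $\overline X$ is compact, of dimension at most two, and $Z$ is a $\cZ$-set in it. The contractible locally finite complex $X$ is an absolute retract. A compactification of an absolute retract by a $\cZ$-set is again an absolute retract \cite[\S 3]{GM}. The group $G$ acts on $X$ freely, properly and cocompactly by isometries.

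To check nullity, let $C\subset X$ be compact. The translates $gC$ have the same diameter and leave every compact set. As $X$ is geodesic, the oscillation on $gC$ of a function which is flat at infinity tends to $0$ as $g$ runs through $G$. This property passes to linear combinations and uniform limits. By fullness and Lemma \ref{lem:limit}, it holds for all continuous functions on $\overline Y$. Applied to the coordinates of an embedding into the Hilbert cube, it shows that the diameter of $gC$ in $\overline X$ tends to $0$. The nullity condition now follows from the Lebesgue number lemma.
\end{proof}

\begin{cor}\label{cor:BG}
The Baumslag--Gersten group admits a $\cZ$-structure but no combing. In particular, the answer to Question \ref{q:ew} is yes.
\end{cor}

\begin{proof}
The $\cZ$-structure exists by Theorem \ref{thm:main} and Example \ref{ex:BG}. A combable group has at most exponential Dehn function, see \cite{Bri} and \cite[\S 8]{EW}. The Dehn function of $BG$ is not bounded by any finite tower of exponentials \cite{Ger,Pla}.
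\end{proof}

\begin{thebibliography}{GMT19}

\bibitem[Bau69]{Bau} G.~Baumslag. A non-cyclic one-relator group all of whose finite quotients are cyclic. \emph{J. Austral. Math. Soc.}, 10:497--498, 1969.

\bibitem[BB00]{BB} N.~Brady and M.~R. Bridson. There is only one gap in the isoperimetric spectrum. \emph{Geom. Funct. Anal.}, 10:1053--1070, 2000.

\bibitem[Bes96]{Bes} M.~Bestvina. Local homology properties of boundaries of groups. \emph{Michigan Math. J.}, 43:123--139, 1996.

\bibitem[BM91]{BM} M.~Bestvina and G.~Mess. The boundary of negatively curved groups. \emph{J. Amer. Math. Soc.}, 4:469--481, 1991.

\bibitem[Bri93]{Bri} M.~R. Bridson. On the geometry of normal forms in discrete groups. \emph{Proc. London Math. Soc.}, 67:596--616, 1993.

\bibitem[CLQ22]{CLQ} M.~C\'ardenas, F.~F. Lasheras, and A.~Quintero. Weak $\cZ$-structures and one-relator groups. arXiv:2207.09117.

\bibitem[CS76]{CS} T.~A. Chapman and L.~C. Siebenmann. Finding a boundary for a Hilbert cube manifold. \emph{Acta Math.}, 137:171--208, 1976.

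\bibitem[Dah03]{Dah} F.~Dahmani. Classifying spaces and boundaries for relatively hyperbolic groups. \emph{Proc. London Math. Soc.}, 86:666--684, 2003.

\bibitem[EW17]{EW} A.~Engel and C.~Wulff. Coronas for properly combable spaces. arXiv:1711.06836.

\bibitem[FL05]{FL} F.~T. Farrell and J.-F. Lafont. EZ-structures and topological applications. \emph{Comment. Math. Helv.}, 80:103--121, 2005.

\bibitem[Ger92]{Ger} S.~M. Gersten. Dehn functions and $l_1$-norms of finite presentations. In \emph{Algorithms and classification in combinatorial group theory}, pages 195--224. Springer, 1992.

\bibitem[GHP24]{GHP} C.~R. Guilbault, B.~B. Healy, and B.~Pietsch. Group boundaries for semidirect products with $\ZZ$. \emph{Groups Geom. Dyn.}, 18, 2024.

\bibitem[GM17]{GM} C.~R. Guilbault and M.~A. Moran. Proper homotopy types and $\cZ$-boundaries of spaces admitting geometric group actions. arXiv:1707.07760.

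\bibitem[GMS20]{GMS} C.~R. Guilbault, M.~A. Moran, and K.~Schreve. Compressible spaces and $\mathcal E\cZ$-structures. arXiv:2007.07764.

\bibitem[GMT19]{GMT} C.~R. Guilbault, M.~A. Moran, and C.~J. Tirel. Boundaries of Baumslag--Solitar groups. \emph{Algebr. Geom. Topol.}, 19:2077--2097, 2019.

\bibitem[Gui14]{Gui} C.~R. Guilbault. Weak $\cZ$-structures for some classes of groups. \emph{Algebr. Geom. Topol.}, 14:1123--1152, 2014.

\bibitem[Mar14]{Mar} A.~Martin. Non-positively curved complexes of groups and boundaries. \emph{Geom. Topol.}, 18:31--102, 2014.

\bibitem[OP09]{OP} D.~Osajda and P.~Przytycki. Boundaries of systolic groups. \emph{Geom. Topol.}, 13:2807--2880, 2009.

\bibitem[Pla04]{Pla} A.~N. Platonov. An isoperimetric function of the Baumslag--Gersten group. \emph{Moscow Univ. Math. Bull.}, 59(3):12--17, 2004.

\bibitem[SW79]{SW} P.~Scott and T.~Wall. Topological methods in group theory. In \emph{Homological group theory}, pages 137--203. Cambridge Univ. Press, 1979.

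\bibitem[Tir11]{Tir} C.~J. Tirel. $\cZ$-structures on product groups. \emph{Algebr. Geom. Topol.}, 11:2587--2625, 2011.

\end{thebibliography}

\end{document}
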